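\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lo}{\mathrm{lg}}

\title{Product formulas for Casselman's basis\\ of an arbitrary reductive $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bump and Nakasuji asked when the transition coefficients $m(u,v)$ for Casselman's basis of Iwahori-fixed vectors are Gindikin--Karpelevich products. For split groups, Aluffi, Mihalcea, Sch\"urmann and Su showed that this happens exactly at smooth points of Schubert varieties of the dual group. We answer the question for every connected reductive $p$-adic group. When the Hecke parameters are unequal, the Schubert variety must be smooth for both the root system and its dual. We also prove two results that are new already for split groups. When the Gindikin--Karpelevich formula fails, $m(u,v)$ is not any quotient of products of binomials. And every pole allowed by the known bound on the denominator occurs.
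\end{abstract}

\section{Introduction}

\subsection{Setting}

We work in the setting of Casselman \cite{Cas}. Let $G$ be a connected reductive group over a $p$-adic field, not necessarily split or quasi-split. Choose compatibly a minimal parabolic subgroup $P$, a special vertex of the building, and an Iwahori subgroup $J$. Let $W$ be the relative Weyl group.

The affine Weyl group is $W\ltimes\Z\Phi$, where $\Phi$ is the reduced root system formed by Casselman's coroot translations. For split $G$ it is the root system of the dual group. An unramified character $\chi$ of $P$ determines a point $z$ of $T=\operatorname{Hom}(\Z\Phi,\C^\times)$, and every point arises this way. The functions studied below are products over the irreducible components of $\Phi$, so \emph{we assume that $\Phi$ is irreducible}. If there is only one root length, all roots are called long.

For $\alpha\in\Phi$, consider the wall perpendicular to $\alpha$ through the special vertex, and the next parallel wall. Let $q_\alpha+1$ and $q'_\alpha+1$ be the numbers of chambers containing a panel of these two walls. Thus $q_\alpha,q'_\alpha\ge2$ are integers that depend only on the length of $\alpha$. We have $q'_\alpha=q_\alpha$ unless $\langle\Z\Phi,\alpha^\vee\rangle\subset2\Z$, which happens only in rank one and for the short roots of $B_n$. We say that the \emph{parameters are equal} if all the $q_\alpha$ and $q'_\alpha$ coincide, as they do for split groups. Put
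\begin{gather*}
t_\alpha=q_\alpha^{-1},\qquad a_\alpha=(q_\alpha q'_\alpha)^{-1/2},\qquad b_\alpha=(q'_\alpha/q_\alpha)^{1/2},\\
c_\alpha=\frac{(1-a_\alpha z^\alpha)(1+b_\alpha z^\alpha)}{1-z^{2\alpha}}.
\end{gather*}
Then $a_\alpha b_\alpha=t_\alpha$. If $q'_\alpha=q_\alpha$, then $c_\alpha=(1-q_\alpha^{-1}z^\alpha)/(1-z^\alpha)$.

Let $\phi_w$ be the $J$-fixed vector in the principal series of $\chi$ that is supported on $Pw^{-1}J$ and equals $1$ at $w^{-1}$. Put $\psi_u=\sum_{w\ge u}\phi_w$, where $\ge$ is the Bruhat order. With $M_v$ the standard intertwining operator, define
\[
m(u,v)=(M_v\psi_u)(1),\qquad r(u,v)=(M_v\phi_u)(1).
\]
These are rational functions on $T$. Casselman's basis $\{f_v\}$ is dual to the functionals $f\mapsto(M_vf)(1)$. Hence $\psi_u=\sum_v m(u,v)f_v$ and $\phi_u=\sum_v r(u,v)f_v$. For $u\le v$ put
\begin{gather*}
N(v)=\{\alpha>0: v\alpha<0\}=\{\alpha>0:vs_\alpha<v\},\\
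S(u,v)=\{\alpha\in N(v):vs_\alpha\ge u\},\qquad D(u,v)=N(v)\setminus S(u,v).
\end{gather*}
The formula in question is
\begin{equation}\tag{GK}\label{GK}
m(u,v)=\prod_{\alpha\in S(u,v)}c_\alpha .
\end{equation}

Let $\mathcal G$ be the complex adjoint group with root system $\Phi$, maximal torus $T$ and opposite Borel subgroups $B,B^-$. Call $(u,v)$ \emph{smooth} if the Schubert variety $\overline{B^-uB}/B$ is smooth at $vB$. Call $(u,v)$ \emph{doubly smooth} if this holds for both $\Phi$ and $\Phi^\vee$.

\subsection{Previous results}

For $u=1$, \eqref{GK} is the Gindikin--Karpelevich formula, which holds for all $G$ \cite[Theorem 3.1]{Cas}. The following results for general $u$ all concern split groups.

Bump and Nakasuji \cite{BN1} stated \eqref{GK} under the hypothesis that $v$ has a ``good word'' for $u$. They conjectured it in simply-laced type whenever the Kazhdan--Lusztig polynomial $P_{w_0v,w_0u}$ equals $1$. Lee, Lenart and Liu \cite{LLL} found a gap in the good-word argument, and proved \eqref{GK} under a stronger shellability condition. Nakasuji and Naruse \cite{NN} gave summation formulas for all the coefficients and computed the inverse matrix.

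To my knowledge the strongest results are those of Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. Using motivic Chern classes, they proved the following conjectures of Bump, Nakasuji and Naruse \cite{BN1,BN2,NN} for split $G$.
\begin{enumerate}
\item Formula \eqref{GK} holds if and only if $(u,v)$ is smooth.
\item The functions $m(u,v)$ and $r(u,v)$ become regular after multiplication by $\prod_{\alpha\in S(u,v)}(1-z^\alpha)$.
\end{enumerate}

\subsection{New results}

Say that a rational function on $T$ \emph{has a product formula} if it is a finite product
\[
Cz^\mu\prod_j(1-e_jz^{\lambda_j})^{\pm1},\qquad C,e_j\in\C^\times,\quad \mu,\lambda_j\in\Z\Phi,\quad\lambda_j\neq0 .
\]
The $\lambda_j$ need not be roots, and the $e_j$ are arbitrary. Equivalently, all its zeros and poles lie along cosets of codimension-one subtori.

\begin{thm}\label{A}
For every $G$ as above and all $u\le v$, the following are equivalent.
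\begin{enumerate}
\item[(a)] $m(u,v)$ has a product formula.
\item[(b)] $m(u,v)=\prod_{\alpha\in S(u,v)}c_\alpha$.
\item[(c)] Either the parameters are equal and $(u,v)$ is smooth, or the parameters are unequal and $(u,v)$ is doubly smooth.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
For every $G$ and all $u\le v$, the polar divisors of $m(u,v)$ and of $r(u,v)$ are both equal to the polar divisor of $\prod_{\alpha\in S(u,v)}c_\alpha$.
\end{thm}

Both theorems hold at the actual numerical parameters of $G$, with no genericity assumption. The split case of (b)$\Leftrightarrow$(c) and the split case of the upper bound in Theorem~\ref{B} are the results of \cite{AMSS}. The extension to all groups is new, and smoothness alone is then not enough (Section~\ref{ex}). The implication (a)$\Rightarrow$(b) and the existence of all the poles are new for split groups as well.

Outside type $G_2$, double smoothness can be checked by counting. Let $\ell_\sh(x)$ and $\ell_\lo(x)$ be the numbers of short and long roots in $N(x)$.

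\begin{thm}\label{C}
Suppose $\Phi$ is not of type $G_2$. Then $(u,v)$ is doubly smooth if and only if, for every $x\in[u,v]$, the set $S(u,x)$ contains exactly $\ell_\sh(x)-\ell_\sh(u)$ short roots and exactly $\ell_\lo(x)-\ell_\lo(u)$ long roots.
\end{thm}

In simply-laced type this is the known criterion of Carrell and Peterson \cite{Car,CK}. Finally, write $f_u=\sum_v\tilde m(u,v)\psi_v$, and let $w_0$ be the longest element of $W$.

\begin{cor}\label{D}
For every $G$ we have $\tilde m(u,v)=(-1)^{\ell(v)-\ell(u)}m(w_0v,w_0u)$. Hence, for $u\le v$, the coefficient $\tilde m(u,v)$ has a product formula if and only if $\overline{BvB}/B$ is smooth at $uB$, where for unequal parameters smoothness is required for both $\Phi$ and $\Phi^\vee$. In that case
\[
\tilde m(u,v)=(-1)^{\ell(v)-\ell(u)}\prod_{\alpha>0,\ u<us_\alpha\le v}c_\alpha .
\]
\end{cor}

For split groups the first identity is due to Nakasuji and Naruse \cite{NN}. In Section~\ref{ex} we also show that the good-word theorem of \cite{BN1} is false as stated, so the gap found in \cite{LLL} cannot be repaired.

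\medskip
\noindent\textbf{Sources of the method.}
The Hecke algebra model of $M_v$ comes from \cite{Rog,BN1,NN}. Determining a function by congruences and a growth bound is familiar from equivariant localization and from stable bases \cite{SZZ}. Deducing smoothness from the behaviour at $z=1$ and Kumar's criterion is an idea of Naruse and of \cite{AMSS}. The proof of Theorem~\ref{C} is in the spirit of Dyer's rank-two analysis \cite{Dyer}. We do not use the results of \cite{AMSS}.

\section{The Hecke algebra model}

Let $\mathcal H$ be the Hecke algebra of $W$ over $\C(T)$, with basis $X_w$ normalized by
\[
X_xX_y=X_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y),\qquad X_s^2=(1-t_\alpha)X_s+t_\alpha
\]
for simple reflections $s=s_\alpha$. Casselman \cite[Theorem 3.4]{Cas} shows that if $ws>w$, then
\[
M_s\phi_w=(c_\alpha-1)\phi_w+t_\alpha\phi_{ws},\qquad
M_s\phi_{ws}=\phi_w+(c_\alpha-t_\alpha)\phi_{ws}.
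\]
(Our $\phi_w$, $q_\alpha$, $q'_\alpha$ are his $\phi_{w^{-1}}$, $q_\alpha q_{\alpha/2}$, $q_\alpha$.) Under the pairing $\langle X_x,\phi_y\rangle=\delta_{xy}$, the transpose of $M_s$ is therefore right multiplication by $X_s+c_\alpha-1$. Evaluation at $1\in G$ is pairing with $1\in\mathcal H$.

To a word $s_1\cdots s_n$, with corresponding simple roots $\alpha_1,\dots,\alpha_n$, attach the roots
\[
\gamma_j=s_n\cdots s_{j+1}\alpha_j .
\]
If the word is a reduced word for $v$, these are the distinct elements of $N(v)$, and $M_v=M_{s_1}\cdots M_{s_n}$. It follows that
\begin{equation}\label{Y}
Y_v:=(X_{s_1}+c_{\gamma_1}-1)\cdots(X_{s_n}+c_{\gamma_n}-1)=\sum_x r(x,v)X_x .
\end{equation}
In particular $Y_v$ does not depend on the reduced word. Let $\Psi_u$ be the linear functional with $\Psi_u(X_x)=1$ if $x\ge u$ and $\Psi_u(X_x)=0$ otherwise. Then
\[
m(u,v)=\Psi_u(Y_v).
\]
So $m(u,v)$ and $r(u,v)$ are polynomials in the $c_\gamma$, $\gamma\in N(v)$, of degree at most one in each. They vanish unless $u\le v$, and they equal $1$ if $u=v$. Put
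\[
R_v=Y_v\prod_{\gamma\in N(v)}c_\gamma^{-1},\qquad p(u,v)=\Psi_u(R_v).
\]

\subsection{Congruences}

The reduced denominator of $c_\alpha$ is $d_\alpha=1-z^\alpha$ if $q'_\alpha=q_\alpha$, and $d_\alpha=1-z^{2\alpha}$ otherwise. The \emph{$\alpha$-divisors} are $\{z^\alpha=1\}$ and, in the second case, also $\{z^\alpha=-1\}$. They are irreducible because $\alpha$ is primitive in $\Z\Phi$. An $\alpha$-divisor $H$ has the following properties.
\begin{itemize}
\item The function $c_\alpha$ has a simple pole along $H$.
\item For a root $\gamma\ne\pm\alpha$, the function $z^\gamma$ is nonconstant on $H$. So $c_\gamma$ restricts to a nonzero rational function on $H$.
\item On $H$ we have $z^{s_\alpha\lambda}=z^\lambda$ for all $\lambda\in\Z\Phi$. For $H=\{z^\alpha=-1\}$ this holds because $\langle\lambda,\alpha^\vee\rangle$ is even.
\end{itemize}
Consequently
\begin{equation}\label{refl}
c_{s_\alpha\gamma}|_H=c_\gamma|_H\qquad(\gamma\ne\pm\alpha).
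\end{equation}

\begin{lemma}\label{cong}
For every $v\in W$, every $\alpha>0$ and every $\alpha$-divisor $H$, we have $R_v|_H=R_{vs_\alpha}|_H$.
\end{lemma}

\begin{proof}
For an arbitrary word, consider the ordered product
\[
\prod_{j=1}^n\Bigl(1+\frac{X_{s_j}-1}{c_{\gamma_j}}\Bigr).
\]
It is unchanged by a braid move. Indeed, this is the independence of \eqref{Y} from the reduced word, for the longest element of a rank-two parabolic subgroup, with $z$ replaced by a Weyl conjugate. It is also unchanged when two equal adjacent letters are deleted. Their roots are opposite, and the identity $c_\gamma+c_{-\gamma}=1+t_\gamma$ gives
\[
(X_s+c_{-\gamma}-1)(X_s+c_\gamma-1)=c_{-\gamma}c_\gamma .
\]
So the product equals $R_v$ for every word representing $v$, reduced or not.

By symmetry assume $\alpha\in N(v)$, say $\alpha=\gamma_j$ for a reduced word of $v$. The $j$th factor restricts to $1$ on $H$. Omitting $s_j$ gives a word for $vs_\alpha$ whose roots are $s_\alpha\gamma_i$ for $i<j$ and $\gamma_i$ for $i>j$. Now apply \eqref{refl}.
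\end{proof}

Thus, for $\alpha\in N(v)$ and an $\alpha$-divisor $H$,
\begin{equation}\label{res}
\frac{Y_v}{c_\alpha}\Big|_H=\Bigl(R_{vs_\alpha}\prod_{\gamma\in N(v)\setminus\{\alpha\}}c_\gamma\Bigr)\Big|_H .
\end{equation}

\subsection{Limits at infinity}

For $\eta\in\operatorname{Hom}(\Z\Phi,\Z)$ and $f\in\C(T)$, substitute $z^\lambda\mapsto h^{\eta(\lambda)}z^\lambda$ in $f$ and let $h\to0$. Write $\lim_\eta f\in\C(T)$ for the limit, if it exists. We have
\[
\lim\nolimits_\eta c_\alpha=
\begin{cases}1&\text{if }\eta(\alpha)>0,\\ c_\alpha&\text{if }\eta(\alpha)=0,\\ t_\alpha&\text{if }\eta(\alpha)<0.\end{cases}
\]
So every $\lim_\eta$ is defined on the $\C$-algebra $\mathcal B$ generated by all the $c_\alpha^{\pm1}$. When $\eta$ is the height function $\hgt$, write $f(0)$ for $\lim_\eta f$. By \eqref{Y}, $m(u,v)(0)=1$ for $u\le v$.

\begin{lemma}\label{cone}
Let $g\in\mathcal B$ and $E\subset\Phi^+$. If $g\prod_{\beta\in E}d_\beta$ is a Laurent polynomial, then all its exponents lie in the cone $\R_{\ge0}E$. In particular, an element of $\mathcal B$ with no poles on $T$ is constant.
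\end{lemma}

\begin{proof}
If $\eta\ge0$ on $E$, then $\lim_\eta$ of this Laurent polynomial exists. So $\eta(\lambda)\ge0$ for each of its exponents $\lambda$. These inequalities, over all such integral $\eta$, define the rational cone $\R_{\ge0}E$. For the last statement take $E=\emptyset$.
\end{proof}

\subsection{Leading terms}

Fix a reduced word $s_1\cdots s_n$ for $v$. Define
\[
\xi(u,v)=\sum_I\prod_{j\in I}\gamma_j\ \in\operatorname{Sym}(\Z\Phi),
\]
where $I$ runs over the subsets of $\{1,\dots,n\}$ whose subword is a reduced word for $u$. This is the Andersen--Jantzen--Soergel--Billey formula for the localization of a Schubert class; see \cite[Chapter 7]{BL}. The sum is nonempty exactly when $u\le v$.

Call $\varepsilon\in T$ \emph{admissible} in the following two cases:
\begin{itemize}
\item $\varepsilon=1$;
\item $\varepsilon^\alpha=-1$ for the roots with $q'_\alpha\ne q_\alpha$, and $\varepsilon^\alpha=1$ for all other roots.
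\end{itemize}
The second point exists: when it differs from $1$, we have $\Phi=B_n$ with $n\ge1$, and it is $(-1,\dots,-1)$ in the usual coordinates. Every $\alpha$-divisor contains an admissible point. For admissible $\varepsilon$ put
\[
k_\alpha=\tfrac12(1-a_\alpha\varepsilon^\alpha)(1+b_\alpha\varepsilon^\alpha),\qquad k_u=\prod_{\gamma\in N(u)}k_\gamma .
\]
The number $k_\alpha$ is nonzero and depends only on $\varepsilon$ and the length of $\alpha$.

\begin{lemma}\label{lead}
Let $u\le v$, let $\varepsilon$ be admissible, and let $\eta$ be a real linear form that is positive on $N(v)$. Put $z^\lambda=\varepsilon^\lambda\exp(-h\eta(\lambda))$. As $h\to0^+$, both $h^{\ell(v)-\ell(u)}m(u,v)$ and $h^{\ell(v)-\ell(u)}r(u,v)$ tend to the nonzero number
\[
\frac{\xi(u,v)(\eta)}{k_u}\prod_{\gamma\in N(v)}\frac{k_\gamma}{\eta(\gamma)} .
\]
\end{lemma}

\begin{proof}
We have $c_\gamma=k_\gamma/(h\eta(\gamma))+O(1)$. Expand \eqref{Y} as
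\[
Y_v=\sum_IX_I\prod_{j\notin I}(c_{\gamma_j}-1),\qquad X_I=\prod_{j\in I}X_{s_j}.
\]
The element $X_I$ is a combination of the $X_x$ with $\ell(x)\le|I|$. Equality of lengths occurs only if the subword $I$ is reduced, and then $X_I=X_x$. So subsets with $|I|<\ell(u)$ contribute nothing to $m(u,v)$ or $r(u,v)$. Subsets with $|I|>\ell(u)$ contribute poles in $h$ of order less than $\ell(v)-\ell(u)$. A subset with $|I|=\ell(u)$ contributes exactly when it gives a reduced word for $u$, and then $\prod_{j\in I}k_{\gamma_j}=k_u$. This gives the limit. It is nonzero because $\xi(u,v)(\eta)>0$.
\end{proof}

\section{The poles}

The next lemma provides a direction along an $\alpha$-divisor in which the right side of \eqref{res} can be evaluated.

\begin{lemma}\label{eta}
Let $\alpha\in N(v)$ and $x=vs_\alpha$.
\begin{enumerate}
\item[(i)] There is $\eta\in\operatorname{Hom}(\Z\Phi,\Z)$ that vanishes on $\alpha$, is nonzero on every root other than $\pm\alpha$, and is positive on $N(x)$.
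\item[(ii)] For any such $\eta$, every positive root $\beta$ with $\eta(\beta)<0$ satisfies $vs_\beta>x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $x\alpha>0$, the form $\gamma\mapsto\hgt(x\alpha)\hgt(\gamma)-\hgt(\alpha)\hgt(x\gamma)$ vanishes on $\alpha$ and is positive on $N(x)$. Perturb it among the rational forms vanishing on $\alpha$, and clear denominators.

(ii) In the plane spanned by $\alpha$ and $\beta$, measure angles so that $\alpha$ has argument $0$ and $\beta$ has argument $\theta\in(0,\pi)$. Then $\eta$ is negative on all vectors with argument in $(0,\pi)$. The positive roots in this plane are the roots with argument in $(\varphi-\pi,\varphi)$, for some $\varphi$ with $\theta<\varphi<\pi$. No root lies on the boundary of this half-plane.

Define roots
\[
\delta_0=\alpha,\qquad\delta_1=\beta,\qquad\delta_{j+1}=-s_{\delta_j}\delta_{j-1}.
\]
By induction, $\delta_j$ has argument $j\theta$ and $s_{\delta_j}s_{\delta_{j+1}}=s_\alpha s_\beta$. Let $i\ge1$ be maximal with $i\theta<\varphi$. Then $\delta_{i+1}$ is negative. The roots $\delta_0,\dots,\delta_i$ are positive and satisfy $\eta(\delta_j)\le0$, so none of them lies in $N(x)$.

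Since $x\delta_i>0$, we have $x<xs_{\delta_i}$. The element $xs_{\delta_i}$ sends the positive root $-\delta_{i+1}$ to $x\delta_{i-1}>0$. Therefore
\[
x<xs_{\delta_i}<xs_{\delta_i}s_{\delta_{i+1}}=xs_\alpha s_\beta=vs_\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{Y}, the only possible poles of $m(u,v)$ are simple poles along $\alpha$-divisors $H$ with $\alpha\in N(v)$. Put $x=vs_\alpha$. By \eqref{res}, there is a pole along $H$ if and only if $m(u,x)|_H\ne0$.

If $\alpha\notin S(u,v)$, then $m(u,x)=0$. If $\alpha\in S(u,v)$, choose an admissible $\varepsilon\in H$ and a form $\eta$ as in Lemma~\ref{eta}. The curve $z^\lambda=\varepsilon^\lambda\exp(-h\eta(\lambda))$ lies in $H$. By Lemma~\ref{lead} applied to $(u,x)$, the function $m(u,x)$ is regular and nonzero at the points of this curve with $h>0$ small. So $m(u,x)|_H\neq0$.

The same argument applies to $r(u,v)$.
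\end{proof}

\section{There is only one possible product formula}

We prove (a)$\Rightarrow$(b) in Theorem~\ref{A}. The converse is trivial.

Suppose that $m=m(u,v)$ has a product formula. List $S(u,v)=\{\beta_1,\dots,\beta_k\}$ so that $\ell(vs_{\beta_i})$ is weakly decreasing in $i$. For $0\le i\le k$ put
\[
g_i=\frac{m}{c_{\beta_1}\cdots c_{\beta_i}}\in\mathcal B,\qquad
E_i=\{\beta_{i+1},\dots,\beta_k\},\qquad
P_i=g_i\prod_{\beta\in E_i}d_\beta .
\]
We show by induction that every $P_i$ is a Laurent polynomial. This suffices: by Lemma~\ref{cone}, $g_k=P_k$ is then constant, and $g_k(0)=1$.

The case $i=0$ follows from Theorem~\ref{B}. Suppose that $i<k$ and that $P_i$ is a Laurent polynomial. Put $\alpha=\beta_{i+1}$ and $x=vs_\alpha$.

\medskip
\noindent\emph{Step 1: the factors of $P_i$.}
The function $P_i$ has a product formula. Every binomial $1-ez^\lambda$ splits into binomials with primitive exponents, and these are irreducible Laurent polynomials. By unique factorization,
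\[
P_i=Cz^\mu\prod_j(1-e_jz^{\lambda_j})
\]
with all $\lambda_j$ primitive. Choose a linear form $\omega$ that is positive on $\Phi^+$ and nonzero on each $\lambda_j$. After replacing some $(e_j,\lambda_j)$ by $(e_j^{-1},-\lambda_j)$ and adjusting $Cz^\mu$, we may assume that all $\omega(\lambda_j)>0$.

By Lemma~\ref{cone}, the exponents of $P_i$ lie in $\R_{\ge0}E_i$. Its constant term is $P_i(0)=1$. Comparing the terms on which $\omega$ is smallest gives $Cz^\mu=1$. The Newton polytope of $P_i$ is then the Minkowski sum of the segments $[0,\lambda_j]$. It contains each $\lambda_j$, so
\begin{equation}\label{incone}
\lambda_j\in\R_{\ge0}E_i\quad\text{for all }j .
\end{equation}
Let $Q$ be the product of those factors for which $\lambda_j=\alpha$. It is a polynomial in $z^\alpha$ with constant term $1$.

\medskip
\noindent\emph{Step 2: isolating $Q$.}
Take $\eta$ as in Lemma~\ref{eta}. If $\beta\in N(v)$ and $\eta(\beta)<0$, then $vs_\beta>x\ge u$. So $\beta$ lies in $S(u,v)$ and precedes $\alpha$ in our list. Thus
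\begin{equation}\label{neg}
\{\beta\in N(v):\eta(\beta)<0\}\subset\{\beta_1,\dots,\beta_i\}.
\end{equation}
In particular $\eta>0$ on $E_i\setminus\{\alpha\}$. By \eqref{incone} and primitivity, $\eta(\lambda_j)>0$ unless $\lambda_j=\alpha$. Hence
\begin{equation}\label{limone}
\lim\nolimits_\eta g_i=Q/d_\alpha .
\end{equation}

\medskip
\noindent\emph{Step 3: computing $Q$.}
Write $m=U+Vc_\alpha$, where $U$ and $V$ are polynomials in the $c_\gamma$ with $\gamma\in N(v)\setminus\{\alpha\}$. The limits $U_0=\lim_\eta U$ and $V_0=\lim_\eta V$ are constants. By \eqref{res}, on $H=\{z^\alpha=1\}$ we have
\[
V=p(u,x)\prod_{\gamma\in N(v)\setminus\{\alpha\}}c_\gamma .
\]
The substitution defining $\lim_\eta$ preserves $H$, so we may take the limit in this identity. Since $\eta>0$ on $N(x)$, we have $\lim_\eta p(u,x)=\Psi_u(X_x)=1$. Using \eqref{neg}, we get
\[
V_0=\prod_{\gamma\in N(v),\ \eta(\gamma)<0}t_\gamma=\lim\nolimits_\eta(c_{\beta_1}\cdots c_{\beta_i}).
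\]
Therefore $\lim_\eta g_i=U_0/V_0+c_\alpha$. Compare this with \eqref{limone} and set $z^\alpha=0$. This gives $U_0=0$, so $Q=c_\alpha d_\alpha$. Hence $P_{i+1}=P_i/Q$ is a Laurent polynomial, which completes the induction. \qed

\section{The smoothness criterion}

We prove (b)$\Leftrightarrow$(c) in Theorem~\ref{A}.

The transposition anti-automorphism of $\mathcal G$ maps $B^-wB$ to $B^-w^{-1}B$. So $(u,v)$ is smooth if and only if
\[
Z=\overline{B^-u^{-1}B}/B
\]
is smooth at $v^{-1}B$. We use three known facts.
\begin{enumerate}
\item[(F1)] \emph{Kumar's criterion} \cite{Kum}, \cite[Chapter 7]{BL}. A pair $u\le v$ is smooth if and only if $\xi(u,v)=\prod_{\gamma\in D(u,v)}\gamma$.
\item[(F2)] \emph{Deodhar's inequality}, proved by Carrell--Peterson, Dyer and Polo; see \cite{Car}. For $u\le x$ we have $|S(u,x)|\ge\ell(x)-\ell(u)$.
\item[(F3)] \emph{The localization congruences} \cite{GKM}. For all $x$ and $\alpha$, the root $\alpha$ divides $\xi(u,x)-\xi(u,xs_\alpha)$.
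\end{enumerate}

Call $(u,x)$ \emph{balanced} if $D(u,x)$ contains exactly $\ell_\sh(u)$ short roots and exactly $\ell_\lo(u)$ long roots. Passing from $\Phi$ to $\Phi^\vee$ rescales each root by a factor that depends only on its length. For a balanced pair, both sides of (F1) are rescaled by the same factor. Hence
\begin{equation}\label{bal}
\text{a smooth balanced pair is doubly smooth.}
\end{equation}

\begin{lemma}\label{match}
Let $(u,v)$ be smooth, and let $u\le x<y=xs_\alpha\le v$. Then there is a bijection $\beta\mapsto\beta'$ from $D(u,y)$ to $D(u,x)$ with $\beta'\in\beta+\Z\alpha$. If $(u,v)$ is doubly smooth, it can be chosen with $\beta'\in\{\beta,s_\alpha\beta\}$.
\end{lemma}

\begin{proof}
The singular locus of $Z$ is closed and $B^-$-stable. So $Z$ is smooth along every cell $B^-w^{-1}B/B$ with $w\in[u,v]$.

The tangent weights of $\mathcal G/B$ at $x^{-1}B$ are the roots $\gamma$ with $x\gamma<0$. The line of weight $\gamma$ is tangent to the $T$-stable curve joining $x^{-1}B$ to $(xs_\gamma)^{-1}B$. This curve lies in $Z$ if and only if $xs_\gamma\ge u$, that is, if and only if $\gamma\notin D(u,x)$. By (F2) there are at least $\dim Z$ such curves, so their tangent lines span the tangent space of $Z$. Hence the normal space to $Z$ at $x^{-1}B$ has weights $D(u,x)$. The same holds for $y$.

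The $T$-stable curve joining $x^{-1}B$ and $y^{-1}B$ lies in the union of the two corresponding cells, hence in the smooth locus of $Z$. The subtorus $\ker\alpha$ fixes this curve pointwise. So its representations on the normal spaces at the two endpoints are isomorphic. Its character group is $\Z\Phi/\Z\alpha$, which proves the first assertion.

Note that $\pm\alpha\notin D(u,y)$. If $\alpha$ is long, the $\alpha$-string through any root $\beta\ne\pm\alpha$ is $\{\beta,s_\alpha\beta\}$, and the second assertion follows. If $\alpha$ is short, then $\alpha^\vee$ is long in $\Phi^\vee$. In that case apply the same argument to $\Phi^\vee$, where the corresponding sets consist of the coroots of $D(u,y)$ and $D(u,x)$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(b)]
Let $u\le x<y=xs_\alpha\le v$, and let $H$ be an $\alpha$-divisor. We claim that
\begin{equation}\label{Dmatch}
\prod_{\beta\in D(u,y)}c_\beta=\prod_{\beta\in D(u,x)}c_\beta\qquad\text{on }H .
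\end{equation}
If the parameters are equal, then $H=\{z^\alpha=1\}$, and $c_\beta$ is the same function of $z^\beta$ for every $\beta$. So the first part of Lemma~\ref{match} gives \eqref{Dmatch}. If they are unequal, use the second part together with \eqref{refl}.

We prove \eqref{GK} for $(u,y)$, for all $y\in[u,v]$, by induction on $\ell(y)$. The case $y=u$ is clear. Put
\[
\Delta=m(u,y)-\prod_{\beta\in S(u,y)}c_\beta\ \in\mathcal B .
\]
By Theorem~\ref{B}, its only possible poles are simple poles along $\alpha$-divisors $H$ with $\alpha\in S(u,y)$. For such $\alpha$ put $x=ys_\alpha\in[u,v]$. By Lemma~\ref{cong}, the induction hypothesis and \eqref{Dmatch}, on $H$ we have
\[
p(u,y)=p(u,x)=\prod_{\beta\in D(u,x)}c_\beta^{-1}=\prod_{\beta\in D(u,y)}c_\beta^{-1}.
\]
Multiplying by $\prod_{\gamma\in N(y)\setminus\{\alpha\}}c_\gamma$ shows that $\Delta/c_\alpha$ vanishes on $H$. So $\Delta$ has no poles. By Lemma~\ref{cone} it is constant, and $\Delta(0)=0$.
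\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Put $D=D(u,v)$. Fix an admissible $\varepsilon$, and compare the two sides of \eqref{GK} along the curves of Lemma~\ref{lead}. The orders of the poles in $h$ give $|S(u,v)|=\ell(v)-\ell(u)$, so $|D|=\ell(u)$. The leading coefficients agree for all $\eta$ in a nonempty open set. Therefore
\begin{equation}\label{kappa}
\xi(u,v)=e\prod_{\gamma\in D}\gamma,\qquad e=\frac{k_u}{\prod_{\gamma\in D}k_\gamma}.
\end{equation}
The first equation shows that $e$ does not depend on $\varepsilon$. It also shows that $e$ is a positive integer. Indeed, as a polynomial in the simple roots, $\xi(u,v)$ has nonnegative integer coefficients, and $\prod_{\gamma\in D}\gamma$ is primitive by Gauss's lemma.

If the parameters are equal, or if there is only one root length, then all the $k_\gamma$ coincide. So $e=1$, and $(u,v)$ is smooth by (F1). With only one root length, smooth and doubly smooth mean the same thing. This proves (c) in these cases.

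Now suppose that there are two root lengths and that the parameters are unequal. Let $\delta$ be $\ell_\sh(u)$ minus the number of short roots in $D$. Then $e=(k_\sh/k_\lo)^\delta$. We show that $\delta=0$.

\emph{Case 1: $q'_\alpha=q_\alpha$ for all $\alpha$.} Then $q_\sh\ne q_\lo$. For $\varepsilon=1$,
\[
\kappa:=\frac{k_\sh}{k_\lo}=\frac{1-q_\sh^{-1}}{1-q_\lo^{-1}}
\]
is rational, lies strictly between $1/2$ and $2$, and differs from $1$. So neither $\kappa$ nor $\kappa^{-1}$ is an integer. A positive power of a nonintegral rational number is not an integer. Since $\kappa^\delta\in\Z$, we get $\delta=0$.

\emph{Case 2: $q'_\sh\ne q_\sh$.} There are two admissible points, and $k_\lo$ is the same at both. With $a=a_\sh$ and $b=b_\sh$, the two values of $k_\sh$ are
\[
k^+=\tfrac12(1-a)(1+b),\qquad k^-=\tfrac12(1+a)(1-b).
\]
Since $e$ does not depend on $\varepsilon$, we have $(k^+)^\delta=(k^-)^\delta$. But $k^++k^-=1-ab>0$ and $k^+-k^-=b-a>0$, so $0<|k^-|<k^+$. Again $\delta=0$.

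Thus $e=1$ and $(u,v)$ is balanced. By (F1) and \eqref{bal}, it is doubly smooth. This completes the proof of Theorem~\ref{A}.
\end{proof}

\section{The counting criterion and the inverse matrix}

\begin{proof}[Proof of Theorem~\ref{C}]
The counting condition says that $(u,x)$ is balanced for every $x\in[u,v]$. Suppose first that $(u,v)$ is doubly smooth. The bijections in the second part of Lemma~\ref{match} preserve root lengths, and $D(u,u)=N(u)$. Following a saturated chain from $u$ to $x$ shows that $(u,x)$ is balanced.

Conversely, suppose that all these pairs are balanced. By (F3), each $\gamma\in D(u,x)$ divides $\xi(u,x)$, which has degree $\ell(u)=|D(u,x)|$. Hence
\[
\xi(u,x)=e_x\prod_{\gamma\in D(u,x)}\gamma
\]
with constants $e_x>0$, and $e_u=1$. By (F1) and \eqref{bal}, it suffices to show that $e_x=e_y$ whenever $u\le x<y=xs_\alpha\le v$.

Let $\bar\gamma$ be the orthogonal projection of $\gamma$ to $\alpha^\perp$. It is nonzero for $\gamma\in D(u,x)\cup D(u,y)$. By (F3),
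\[
e_x\prod_{\gamma\in D(u,x)}\bar\gamma=e_y\prod_{\gamma\in D(u,y)}\bar\gamma
\qquad\text{in }\operatorname{Sym}(\alpha^\perp).
\]
Unique factorization has two consequences. Each plane through $\alpha$ contains equally many elements of $D(u,x)$ and of $D(u,y)$. Also,
\begin{equation}\label{norms}
e_x\prod_{\gamma\in D(u,x)}|\bar\gamma|=e_y\prod_{\gamma\in D(u,y)}|\bar\gamma| .
\end{equation}

Put $\nu(\gamma)=2$ if $\alpha$ and $\gamma$ are both long, and $\nu(\gamma)=1$ otherwise. A plane spanned by $\alpha$ and another root meets $\Phi$ in a system of type $A_1\times A_1$, $A_2$ or $B_2$. In each case $|\bar\gamma|/\nu(\gamma)$ is the same for all roots $\gamma\ne\pm\alpha$ of the plane:
\begin{itemize}
\item In types $A_1\times A_1$ and $A_2$, and in type $B_2$ with $\alpha$ short, both $|\bar\gamma|$ and $\nu(\gamma)$ are constant.
\item In type $B_2$ with $\alpha$ long, the projections of the long roots are twice as long as those of the short roots.
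\end{itemize}
So \eqref{norms} reduces to $e_x\prod_{D(u,x)}\nu(\gamma)=e_y\prod_{D(u,y)}\nu(\gamma)$. The two sets contain equally many long roots, so $e_x=e_y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Since $N(w_0x)=\Phi^+\setminus N(x)$, we have
\begin{align*}
\Sigma&:=\sum_{x\in W}(-1)^{\ell(v)-\ell(x)}m(u,x)\,m(w_0v,w_0x)\\
&\phantom{:}=\Bigl(\prod_{\alpha>0}c_\alpha\Bigr)\sum_{x\in W}(-1)^{\ell(v)-\ell(x)}p(u,x)\,p(w_0v,w_0x).
\end{align*}
On an $\alpha$-divisor, the terms for $x$ and $xs_\alpha$ in the last sum cancel by Lemma~\ref{cong}. So $\Sigma\in\mathcal B$ has no poles. By Lemma~\ref{cone} and Verma's formula for the M\"obius function of the Bruhat order \cite{Ver},
\[
\Sigma=\Sigma(0)=\sum_{u\le x\le v}(-1)^{\ell(v)-\ell(x)}=\delta_{u,v}.
\]
This proves the formula for the inverse matrix $\tilde m$. Now apply Theorem~\ref{A} to $(w_0v,w_0u)$. We have $S(w_0v,w_0u)=\{\alpha>0:u<us_\alpha\le v\}$. Translation by $w_0$ carries $\overline{B^-w_0vB}/B$ to $\overline{BvB}/B$, and $w_0uB$ to $uB$.
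\end{proof}

\section{Two examples}\label{ex}

\subsection*{Smoothness is not enough when the parameters are unequal}

Let $\Phi=B_2$, with $q'_\alpha=q_\alpha$ for all $\alpha$. Let $s$ and $s'$ be the reflections in the short simple root $\epsilon_2$ and the long simple root $\epsilon_1-\epsilon_2$. Take $u=s$ and $v=ss's$. Then
\[
(\gamma_1,\gamma_2,\gamma_3)=(\epsilon_1,\ \epsilon_1+\epsilon_2,\ \epsilon_2),\qquad D(u,v)=\{\gamma_2\}.
\]
The pair is smooth, because $\xi(u,v)=\gamma_1+\gamma_3=\gamma_2$. It is not doubly smooth, because $\gamma_1^\vee+\gamma_3^\vee=2\gamma_2^\vee$.

Put $y_j=c_{\gamma_j}-1$. Expanding \eqref{Y} gives $m(u,v)=1+y_1+y_3+y_2(1-t_\sh+y_1+y_3)$, which simplifies to
\[
m(u,v)=c_{\epsilon_1}c_{\epsilon_2}+\frac{(1-t_\sh)(t_\sh-t_\lo)\,z^{\epsilon_1+\epsilon_2}}{(1-z^{\epsilon_1})(1-z^{\epsilon_2})}.
\]
So \eqref{GK} holds exactly when $q_\sh=q_\lo$. It holds for the split group $\mathrm{Sp}_4$. It fails for the unramified quasi-split group $\mathrm{SU}_4$, where $q_\lo=q_\sh^2$.

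\subsection*{A good word does not imply (GK)}

In \cite{BN1}, a reduced word for $v$ is called \emph{good} for $u$ if deleting all the letters $s_j$ with $\gamma_j\in S(u,v)$ leaves a word for $u$.

Take $G$ split of type $D_4$, with simple roots $\alpha_i$, simple reflections $\sigma_i$, central node $2$ and highest root $\vartheta$. Let $u=\sigma_2$ and
\[
v=s_\vartheta=\sigma_2\,\sigma_1\sigma_3\sigma_4\,\sigma_2\,\sigma_4\sigma_3\sigma_1\,\sigma_2 .
\]
This word is reduced, of length $9$. An element of $W$ fails to be $\ge u$ exactly when it lies in $\langle\sigma_1,\sigma_3,\sigma_4\rangle$, the stabilizer of $\vartheta$. For $\beta>0$, the element $vs_\beta$ fixes $\vartheta$ exactly when $s_\beta\vartheta=-\vartheta$, that is, when $\beta=\vartheta$. So $D(u,v)=\{\vartheta\}=\{\gamma_5\}$. Deleting the other eight letters leaves $\sigma_2$. Hence the word is good, and $|S(u,v)|=8=\ell(v)-\ell(u)$. However,
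\[
\xi(u,v)=\gamma_1+\gamma_5+\gamma_9=(\vartheta-\alpha_2)+\vartheta+\alpha_2=2\vartheta .
\]
By Lemma~\ref{lead}, the ratio of the left side of \eqref{GK} to the right side tends to $2$ along the curves through $z=1$ considered there. So Theorem~2 and Conjecture~1 of the arXiv version of \cite{BN1} fail as stated. By Theorem~\ref{A}, this $m(u,v)$ has no product formula at all. The form of the conjecture with the hypothesis $P_{w_0v,w_0u}=1$, proved in \cite{AMSS}, is not affected.

\end{document}
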